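\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[all]{xy}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{definition}
\newtheorem{notation-convention}[subsection]{Notations and Conventions}
\newtheorem{example}[subsection]{Example}
\newtheorem{anitem}[subsubsection]{}
\newtheorem{blank}[subsection]{}

\newcommand{\s}{\mathscr}
\newcommand{\bb}{\mathbb}
\newcommand{\Ql}{\overline{\mathbb Q}_{\ell}}
\newcommand{\pD}{{}^p\!D}
\newcommand{\pH}{{}^p\!\mathscr H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{WEIL CONJECTURES FOR ARTIN STACKS WITH PROPER MODULI SPACES}
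\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Riemann hypothesis, and the independence of $\ell$ of the Frobenius polynomial on each cohomology group, for every smooth Artin stack over a finite field with affine diagonal and a proper adequate moduli space. This follows from a relative statement: in any characteristic, the map to an adequate moduli space satisfies the proper base change theorem, and over a finite field it satisfies Deligne's theorem on weights. No local quotient presentation is assumed. We also compute the stalks of direct images, and obtain a functional equation and the invariance of Betti numbers under specialization. For arbitrary Artin stacks, we show that Sun's problem on rationality and independence of $\ell$ is equivalent to the (still open) independence of $\ell$ of the Betti numbers of smooth quasi-projective varieties.
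\end{abstract}

\section{Introduction}

If $X_0$ is a proper smooth variety over $\bb F_q,$ Deligne's theorem \cite{Del} says that the eigenvalues of Frobenius on $H^n(X,\Ql)$ have absolute value $q^{n/2}.$ Consequently the characteristic polynomial of Frobenius in each degree can be read off from the zeta function. It therefore has rational coefficients and does not depend on $\ell.$

For Artin stacks, the trace formula was proved by Behrend \cite{Beh} in the smooth case. Using the six operations of Laszlo and Olsson \cite{LO}, Sun \cite{Sun} proved it for every stack $\s X_0$ of finite type over $\bb F_q.$ He showed that the zeta function is a meromorphic function, given by the infinite product
$$
Z(\s X_0,t)=\prod_{n\in\bb Z}P_{n,\ell}(\s X_0,t)^{(-1)^{n+1}},\qquad
P_{n,\ell}(\s X_0,t)=\det(1-Ft,H^n_c(\s X,\bb Q_{\ell})),
$$
and he bounded the weights of $H^n_c$ from above. He then asked (\cite{Sun}, Problem 10.3) whether each $P_{n,\ell}(\s X_0,t)$ has rational coefficients independent of $\ell.$ We call this \textit{Sun's problem}. He solved it for proper smooth stacks with finite diagonal, for classifying stacks of linear groups and of abelian varieties, and for certain quotients of proper varieties by linear groups (\cite{Sun}, 7.3.2, 10.4, 10.5).

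A stack with an affine stabilizer of positive dimension is never proper, because it is not separated. In moduli theory the role of properness is played by the existence of a proper moduli space, and in characteristic $p$ the appropriate notion is Alper's \textit{adequate moduli space} \cite{Alp}. The purpose of this paper is to prove the Weil conjectures under this hypothesis.

There are two difficulties. The first is that the fibers of the map $\pi:\s X\to X$ to the moduli space are not proper, so none of the usual theorems applies to $\pi_*.$ Over $\bb C$ this was overcome by Kinjo \cite{Kin}, by an induction on the dimension of stabilizers that applies the \'etale slice theorem of \cite{AHR} at every step. That theorem requires linearly reductive stabilizers, which in characteristic $p$ excludes $GL_2.$ Its analogue for reductive stabilizers is stated as a conjecture in (\cite{AHL}, 6.15). The second difficulty is that, without a quotient presentation, $\s X$ need not have the vector bundles with which one usually approximates a stack by schemes.

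We use coherent sheaves in place of vector bundles, and we make no induction on stabilizers. From an arbitrary affine presentation of $\s X$ we construct schemes that compute $\pi_*$ in a range of degrees. They are not proper over $X,$ but they have compactifications whose boundary has arbitrarily large codimension. An estimate on perverse sheaves shows that such a boundary is invisible in low degrees.

The main results are as follows.

\begin{flushleft}
\textbf{Riemann hypothesis and independence of $\ell$.}
\end{flushleft}

\begin{theorem}\label{T1}
Let $\s X_0$ be a smooth equidimensional $\bb F_q$-algebraic stack with affine diagonal, which has an adequate moduli space proper over $\bb F_q.$

(i) For every $n,$ the groups $H^n(\s X)$ and $H^n_c(\s X)$ are pure of weight $n.$

(ii) Each $P_{n,\ell}(\s X_0,t)$ has rational coefficients, each $\det(1-Ft,H^n(\s X))$ has integer coefficients, and both are independent of $\ell.$

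(iii) Suppose that $\s X$ is the special fiber of a smooth stack over a complete discrete valuation ring, with affine diagonal and a proper adequate moduli space. Then $\s X$ has the same Betti numbers as the geometric generic fiber.
\end{theorem}

See (\ref{P-indep}) for a statement with coefficients, (\ref{C-IH}) for singular stacks, and (\ref{P-FE}) for the functional equation. For the quotient of the semistable locus of a smooth projective variety by a reductive group, purity goes back to Kirwan \cite{Kir}. Comparison theorems in the spirit of (iii) were studied by Kubrak and Prikhodko \cite{KP} for Hodge-proper stacks.

\begin{flushleft}
\textbf{Base change and weights for moduli spaces.}
\end{flushleft}

\begin{definition}\label{D1}
A morphism $f:\s X\to\s Y$ of algebraic stacks is \emph{adequately proper} if its diagonal is affine and, for some presentation $Y\to\s Y,$ the map $\s X\times_{\s Y}Y\to Y$ is the composite of an adequate moduli space and a proper morphism of algebraic spaces.
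\end{definition}

\begin{theorem}\label{T2}
Let $f:\s X\to\s Y$ be an adequately proper morphism over a finite or algebraically closed field $k.$ Let $K\in D^+_c(\s X,\Lambda),$ where $\Lambda=\bb F_{\ell}$ or $\Ql.$

(i) The formation of $f_*K$ commutes with every base change $\s Y_1\to\s Y$ of finite type.

(ii) Let $k$ be finite and $\Lambda=\Ql.$ If $K$ has weights $\le w,$ then so has $f_*K.$ If $K$ is bounded and pure of weight $w,$ then $f_*K$ is pure of weight $w.$

(iii) Let $k$ be algebraically closed and let $f$ be an adequate moduli space. For $x\in\s Y(k),$ let $BG_x\subset\s X$ be the unique closed point over $x.$ Then $(f_*K)_x\simeq R\Gamma(BG_x,K).$
\end{theorem}

Over $\bb C,$ part (i) with rational coefficients and the Hodge-theoretic form of (ii) are Kinjo's theorem (\cite{Kin}, 1.1). The case of quiver moduli is due to Davison and Meinhardt \cite{DM}; see also \cite{Hen}. From these papers we take the idea of approximating $\pi$ by open subsets of large bundles, which originates with Totaro \cite{Tot}. Part (iii) is a cohomological substitute for Neeman's retraction theorem for complex reductive quotients \cite{Nee}. As applications we obtain the decomposition theorem for $f$ (\ref{C-dec}), and the pointwise purity of the intersection complex of the moduli space of any smooth stack with affine diagonal (\ref{C-IC}).

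\begin{flushleft}
\textbf{Sun's problem in general.}
\end{flushleft}

Sun's problem contains the corresponding problem for varieties, which is open and which we do not solve. We show that it contains nothing more, and that rationality of the coefficients already follows from the statement about Betti numbers.

\begin{theorem}\label{T3}
For a prime $p,$ the following are equivalent.

(a) For every smooth quasi-projective $\overline{\bb F}_p$-scheme $Y$ and every $n,$ the dimension of $H^n_c(Y,\bb Q_{\ell})$ is independent of $\ell\ne p.$

(b) Sun's problem has a positive answer for every Artin stack of finite type over a finite field of characteristic $p,$ with no condition on singularities or stabilizers.
\end{theorem}

This builds on the theorem of van Dobben de Bruyn \cite{vD} that (a) is equivalent to the independence of $\ell$ of homological equivalence.

\medskip

\textbf{Organization.} In \S2 we collect the results that we quote. In \S3 we construct the approximating schemes. In \S4 we prove (\ref{T2}i, ii), and in \S5 we prove (\ref{T2}iii). In \S6 we deduce (\ref{T1}) and the functional equation, and \S7 contains examples. Finally, \S8 proves (\ref{T3}); it is independent of \S\S3--7.

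\begin{notation-convention}

\begin{anitem}
We write $\bb F$ for an algebraic closure of $\bb F_q,$ $p$ for its characteristic, and $F$ for the geometric Frobenius. When both fields occur, objects over $\bb F_q$ carry an index $_0,$ and dropping it means extending scalars to $\bb F.$
\end{anitem}

\begin{anitem}
The base $S$ is the spectrum of a finite or algebraically closed field, or a \textit{trait}, by which we mean the spectrum of a complete discrete valuation ring with algebraically closed residue field. The points of a trait are $s$ and $\eta.$ The prime $\ell$ is invertible on $S.$ Schemes, algebraic spaces and Artin stacks \cite{LMB} are of finite type over $S.$ A \textit{presentation} is a smooth surjection from a scheme. For a coherent sheaf $\s G$ we put $\bb P(\s G)=\Proj\Sym\s G.$
\end{anitem}

\begin{anitem}
The coefficient field $\Lambda$ is $\bb F_{\ell}$ or $\Ql;$ over a trait it is $\bb F_{\ell}.$ A \textit{sheaf} is a constructible $\Lambda$-sheaf. The functors $f_*,f_!,f^*,f^!$ are the derived functors of \cite{LO}, $D$ is Verdier duality, and $\langle d\rangle=(d)[2d].$ We write $H^n(\s X)$ for $H^n(\s X,\Ql).$
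\end{anitem}

\begin{anitem}
Weights are taken in the sense of (\cite{Del}, 1.2.2), so they refer to all complex embeddings. A complex $K$ has \textit{weights $\le w$} if each $\s H^nK$ is mixed of punctual weights $\le w+n.$ It is \textit{pure of weight $w$} if moreover $DK$ has weights $\le-w.$
\end{anitem}
\end{notation-convention}

\section{Adequate moduli spaces and perverse sheaves}

\begin{blank}\label{ams}
A morphism $\pi:\s X\to X$ to an algebraic space is an \textit{adequate moduli space} if $\s O_X=R^0\pi_*\s O_{\s X}$ and if, for every surjection $\s A\to\s B$ of quasi-coherent $\s O_{\s X}$-algebras, every section of $\s B$ over an affine scheme \'etale over $X$ has a power that lifts to $\s A.$ The basic example is $[\Spec A/G]\to\Spec A^G$ with $G$ reductive. We use the following results of \cite{Alp}.

(i) $\pi$ is surjective and universally closed, and disjoint closed substacks have disjoint images (5.3.1). In particular each geometric fiber has a unique closed point. The space $X$ is of finite type over $S$ (6.3.3).

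(ii) Adequate moduli spaces are stable under flat base change. An arbitrary base change of $\pi$ is an adequate moduli space followed by an integral universal homeomorphism (5.2.9).

(iii) If $X$ is affine and $\s V\to\s X$ is affine, then $\s V\to\Spec\Gamma(\s V,\s O)$ is an adequate moduli space (5.2.11).

(iv) If $X$ is affine and $\s X$ is an algebraic space, then $\s X=X$ (4.3.1).

(v) If the diagonal of $\s X$ is quasi-finite and separated, then $\s X$ has finite inertia (8.3.2).
\end{blank}

\begin{blank}\label{perv}
For a scheme $Y$ over a field, let $\pD^{\ge t}\subset D^b_c(Y,\Lambda)$ refer to the middle perversity. We use the following facts from \cite{BBD}.

(i) Inside $D^b_c$ we have $D^{\ge t}\subset\pD^{\ge t}\subset D^{\ge t-\dim Y}.$

(ii) If the fibers of $f$ have dimension $\le e,$ then $f_*\pD^{\ge t}\subset\pD^{\ge t-e}.$ If $i$ is an immersion, then $i^!$ preserves $\pD^{\ge t}.$ If $f$ is smooth of relative dimension $e,$ then $f^*[e]$ is $t$-exact (4.2.4).

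(iii) If $i$ is a closed immersion defined by $m$ global functions, then $i^*\pD^{\ge t}\subset\pD^{\ge t-m}$ (4.1.10).

(iv) If $j$ is an open immersion with complement $i,$ and $P$ is perverse, then the cone of $j_{!*}P\to j_*P$ is $i_*B$ with $B=i^!j_{!*}P[1]\in\pD^{\ge0}$ (1.4.24).

(v) Over $\bb F_q,$ a mixed complex $A$ has weights $\le w$ if and only if each $\pH^nA$ has weights $\le w+n$ (5.4.1). The functor $j_{!*}$ preserves upper bounds on weights (5.3.2).

For a stack $\s Y$ over a trait, with $i:\s Y_s\to\s Y$ and $j:\s Y_{\eta}\to\s Y,$ put $\psi=i^*j_*.$ On schemes this is $R\Gamma(\mathrm{Gal}(\overline{\eta}/\eta),R\Psi(-)).$ The nearby cycle functor $R\Psi$ is $t$-exact (\cite{Ill}, \S4), and therefore

(vi) $\psi$ takes $\pD^{\ge t}(Y_{\eta})$ into $\pD^{\ge t}(Y_s).$
\end{blank}

\begin{blank}\label{sun}
From \cite{Sun} we use that the six operations preserve mixedness, and the following two statements. Let $K_0$ be a bounded mixed complex on an $\bb F_q$-algebraic stack $\s X_0.$

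(i) If $\s X_0$ has affine stabilizers and $K_0$ has weights $\le w,$ then $H^n_c(\s X,K)$ has weights $\le w+n$ (1.4).

(ii) Fix an isomorphism $\iota:\Ql\to\bb C,$ and put $P_n(K_0,t)=\det(1-Ft,H^n_c(\s X,K)).$ Then
$$
\exp\Big(\sum_{v\ge1}\frac{t^v}{v}\sum_{x\in[\s X_0(\bb F_{q^v})]}
\frac{\iota\Tr(F_x,K_{\overline x})}{\#\mathrm{Aut}_x(\bb F_{q^v})}\Big)
=\prod_{n\in\bb Z}\iota P_n(K_0,t)^{(-1)^{n+1}},
$$
where the brackets denote isomorphism classes. The sum of the absolute values of the reciprocal roots of all the $\iota P_n$ is finite, so the product is a meromorphic function on $\bb C$ whose divisor is the sum of the divisors of the factors (4.2, 6.5, 8.1).
\end{blank}

\section{Approximation by schemes with small boundary}

In this section $\s X$ is a stack with affine diagonal, and $\pi:\s X\to X$ is an adequate moduli space with $X$ affine. We fix a presentation $U\to\s X$ with $U$ affine. Multiplying the components of $U$ by affine spaces, we may assume that it has constant relative dimension $a.$

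\begin{lemma}\label{L-sigma}
There exist a coherent sheaf $\s G$ on $\s X,$ an integer $\mu\ge1$ and a section $\sigma\in\Gamma(\s X,\Sym^{\mu}\s G)$ such that the open substack $D_+(\sigma)\subset\bb P(\s G)$ is an affine scheme, and $U\to\s X$ factors through $D_+(\sigma).$
\end{lemma}

\begin{proof}
The morphism $U\to\s X$ is affine of finite type. Quasi-coherent sheaves on $\s X$ are unions of their coherent subsheaves (\cite{LMB}, 15.4), so there is a closed immersion of $U$ into $\s V=\Spec_{\s X}\Sym\s F$ for some coherent sheaf $\s F.$ The stabilizers of $\s V$ are trivial at the points of $U.$ By (\ref{ams}i, iii), for any closed substack of $\s V$ disjoint from $U,$ there is a function on $\s V$ that vanishes at its points and is invertible on $U.$

The locus where the stabilizer has positive dimension is closed, by upper semicontinuity of fiber dimension along the unit section of the inertia. So there is a function $f_1,$ invertible on $U,$ such that $\s V_{f_1}$ has quasi-finite diagonal. This stack is affine over $\s X,$ so it has finite inertia by (\ref{ams}iii, v). The ideal of the unit section of the inertia is then a coherent sheaf on $\s V_{f_1},$ and its support is disjoint from $U.$ Repeating the argument on $\s V_{f_1}$ and clearing denominators, we find a function $f$ on $\s V,$ invertible on $U,$ such that $\s V_f$ has trivial inertia. Thus $\s V_f$ is an algebraic space, and by (\ref{ams}iii, iv) it is an affine scheme.

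Write $f=\sum_{n<\mu}f_{(n)}$ with $f_{(n)}\in\Gamma(\s X,\Sym^n\s F).$ Put $\s G=\s F\oplus\s O_{\s X}z$ and $\sigma=\sum f_{(n)}z^{\mu-n}.$ Then $\sigma$ is divisible by $z,$ and under the identification $D_+(z)=\s V$ we have $D_+(\sigma)=\s V_f.$
\end{proof}

\begin{blank}\label{MN}
For $N\ge1$ let
$$
\s P_N=\bb P(\s G^{\oplus N}),\qquad R_N=\Gamma(\s X,\Sym(\s G^{\oplus N})),\qquad\overline M_N=\Proj R_N.
$$
By (\ref{ams}i, iii) the graded ring $R_N$ is finitely generated over its degree zero part $\Gamma(X,\s O).$ Hence $\overline M_N$ is projective over $X.$

For $f\in R_N$ homogeneous of positive degree, the open substack $D_+(f)\subset\s P_N$ is affine over $\s X,$ and its ring of functions is $(R_N)_{(f)}.$ Let $\s P_N^{ss}$ be the union of these open substacks. By (\ref{ams}iii) we obtain an adequate moduli space
$$
\rho:\s P_N^{ss}\longrightarrow\overline M_N,
$$
and the inverse image of $\Spec(R_N)_{(f)}$ is $D_+(f).$

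Let $\sigma_k\in R_N$ be the copy of $\sigma$ on the $k$-th summand. The inclusion of this summand gives a morphism $D_+(\sigma_k)\to D_+(\sigma).$ It is affine, because both stacks are affine over $\s X.$ So $D_+(\sigma_k)$ is an affine scheme. It follows that $\rho$ is an isomorphism over the open subscheme
$$
M_N=\bigcup_{k=1}^N\Spec(R_N)_{(\sigma_k)}\subset\overline M_N,
$$
and we regard $M_N$ also as an open substack of $\s P_N.$
\end{blank}

\begin{blank}\label{flat}
The map $\s P_N\to\s X$ need not be smooth, since $\s G$ need not be locally free. We correct this one stratum at a time, by the usual flattening in a Grassmannian.

Let $\s X_r\subset\s X$ be the reduced locally closed substack on which the fibers of $\s G$ have dimension $r.$ It is nonempty for finitely many $r,$ all positive; fix one of them. The Grassmannian of rank $r$ locally free quotients of $\s G$ is projective over $\s X,$ and its base change to $\s X_r$ is isomorphic to $\s X_r.$ Let $\s Z$ be the reduced closure of $\s X_r$ in this Grassmannian. We get a projective morphism $b:\s Z\to\s X,$ a dense open substack $\s X_r\subset\s Z,$ and a locally free quotient $b^*\s G\to\s E$ of rank $r.$

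Put $T=U\times_{\s X}\s Z;$ it is a scheme. Let $e$ bound the dimensions of the fibers of $b,$ and let $c$ bound the dimensions of the fibers of $T\to S.$ The numbers $a,c,e$ do not depend on $N.$

Let $\varpi:\s Q=\bb P(\s E^{\oplus N})\to\s Z$ be the projective bundle, of relative dimension $n=rN-1.$ It is a closed substack of $\s P_N\times_{\s X}\s Z.$ So the projection $h:\s Q\to\s P_N$ is projective, with fibers of dimension $\le e.$ Define
$$
Q=h^{-1}(M_N),\qquad\overline M=\rho\big(h(\s Q)\cap\s P_N^{ss}\big),\qquad M=\overline M\cap M_N=h(Q).
$$
Then $Q$ is a scheme. The subset $\overline M$ is closed in $\overline M_N$ by (\ref{ams}i), and we give it the reduced structure. We have a commutative diagram
$$
\xymatrix@C=1cm{
\s Q \ar[d]_-{\varpi} & Q \ar@{_{(}->}[l] \ar[r]^-h & M \ar@{^{(}->}[r]^-j & \overline M \ar[d]^-g \\
\s Z \ar[rr]^-b && \s X \ar[r]^-{\pi} & X,}
$$
in which $h$ and $g$ are proper and the hooked arrows are open immersions.
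\end{blank}

\begin{proposition}\label{P-dim}
(i) The fibers of $\s Q-Q\to\s Z$ have dimension $\le n-N.$

(ii) The fibers of $\overline M-M\to S$ have dimension $\le n-N+c.$
\end{proposition}

\begin{proof}
(i) We first show that $\sigma$ does not vanish identically on any fiber of $\bb P(\s E)\to\s Z.$ By (\ref{L-sigma}) there is a $\s Z$-morphism $T\to\bb P(b^*\s G)$ on whose image $\sigma$ is invertible. Over $\s X_r$ we have $\s E=b^*\s G,$ so the inverse image of $\s X_r$ in $T$ maps into the closed substack $\bb P(\s E).$ This inverse image is dense in $T,$ because $T\to\s Z$ is open. Hence all points of $T$ map into $\bb P(\s E).$ As $T\to\s Z$ is surjective, the claim follows.

So at each geometric point of $\s Z,$ the section $\sigma$ defines a hypersurface $H\subset\bb A^r.$ The fiber of $\s Q-Q$ at this point is defined by $\sigma_1=\cdots=\sigma_N=0.$ It is therefore the projectivization of $H^N,$ which has dimension $N(r-1)-1=n-N.$

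(ii) The set $\overline M-M$ is the image under $\rho h$ of an open substack of $\s Q-Q.$ Hence it is the image of an open subscheme of $(\s Q-Q)\times_{\s Z}T.$ By (i), the fibers of this scheme over $S$ have dimension $\le n-N+c.$
\end{proof}

\section{Base change and weight theorem for moduli spaces}

\begin{blank}\label{Phi}
Let $X$ be an affine scheme. We treat two kinds of base change together. For a stack $\s Y$ over $X$ we define a functor $\Phi:D^+_c(\s Y^{\circ})\to D^+_c(\s Y')$ and an integer $m,$ in either of the following situations.

(a) $S$ is the spectrum of an algebraically closed field, and $x\in X$ is a closed point cut out by $m$ functions. Then $\s Y^{\circ}=\s Y,$ $\s Y'=\s Y_x,$ and $\Phi$ is restriction.

(b) $S$ is a trait. Then $\s Y^{\circ}=\s Y_{\eta},$ $\s Y'=\s Y_s,$ $\Phi=\psi$ and $m=0.$

In both cases $\Phi$ preserves $D^{\ge0},$ and commutes with smooth inverse images and representable proper direct images. On schemes it takes $\pD^{\ge t}$ into $\pD^{\ge t-m},$ by (\ref{perv}iii, vi). For $f:\s Y\to X$ and $K\in D^+_c(\s Y^{\circ}),$ we denote the base change morphism by
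$$
\beta(\s Y,K):\Phi f_*K\longrightarrow f_*\Phi K.
$$
\end{blank}

The next lemma says that a morphism with small boundary behaves like a proper morphism in low degrees.

\begin{lemma}\label{L-small}
Let $g:\overline M\to X$ be a proper morphism of schemes, $j:M\to\overline M$ an open immersion, and $f=gj.$ Suppose that the fibers of $\overline M-M$ over $S$ have dimension $\le\delta.$

(i) In the situations of (\ref{Phi}), let $A\in\pD^{\ge t}(M^{\circ}).$ Then $\beta(M,A)$ is an isomorphism in all degrees $k<t-\delta-m-1.$

(ii) Let $S=\Spec\bb F_q,$ and let $A\in\pD^{\ge t}(M)$ have weights $\le w.$ Then $R^kf_*A$ has punctual weights $\le w+k$ for all $k<t-\delta.$
\end{lemma}

\begin{proof}
Let $i$ be the inclusion of $\overline M-M.$

(i) The complex $B=\Phi j_*A$ lies in $\pD^{\ge t-m},$ and $j^*B=\Phi A.$ Since $g$ is proper, $\beta(M,A)$ is obtained by applying $g_*$ to the second arrow of the exact triangle
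$$
i_*i^!B\longrightarrow B\longrightarrow j_*j^*B\longrightarrow.
$$
By (\ref{perv}i, ii) we have $i^!B\in D^{\ge t-m-\delta},$ and the assertion follows.

(ii) Let $P$ be a perverse sheaf on $M$ of weights $\le w'.$ By (\ref{perv}i, iv), the cone of $j_{!*}P\to j_*P$ lies in $D^{\ge-\delta}.$ Hence
$$
R^kf_*P=R^kg_*j_{!*}P\qquad\text{for }k<-\delta.
$$
This sheaf has weights $\le w'+k,$ by (\ref{perv}v) and Deligne's theorem (\cite{Del}, 3.3.1) for the proper map $g.$ Now consider the spectral sequence
$$
R^{k-u}f_*(\pH^uA)\Longrightarrow R^kf_*A.
$$
Only terms with $u\ge t$ occur, and $\pH^uA$ has weights $\le w+u.$ If $k<t-\delta,$ then $k-u<-\delta$ in each of these terms, so each has weights $\le w+k.$
\end{proof}

\begin{proposition}\label{P-main}
Let $\s X$ have affine diagonal, and let $\pi:\s X\to X$ be an adequate moduli space with $X$ affine.

(i) In the situations of (\ref{Phi}), $\beta(\s X,K)$ is an isomorphism for every $K\in D^+_c(\s X^{\circ}).$

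(ii) If $S=\Spec\bb F_q$ and $K\in D^+_c(\s X,\Ql)$ has weights $\le w,$ then so has $\pi_*K.$
\end{proposition}

\begin{proof}
By the hypercohomology spectral sequences we may assume that $K$ is a sheaf. It has a finite filtration whose graded pieces are the extensions by zero of its restrictions to the strata $\s X_r.$ So, in the notation of (\ref{flat}), we may assume $K=b_*L,$ where $L$ is the extension by zero of $K|_{\s X_r}$ to $\s Z.$ (In situation (b), all of this takes place on the generic fibers.) Since $b$ is proper, we have to show for each fixed integer $k$ that $\beta(\s Z,L)$ is an isomorphism in degree $k,$ respectively that $R^k(\pi b)_*L$ has weights $\le w+k.$ We use the diagram of (\ref{flat}), with $N$ large compared to $k.$

\textbf{From $\s Z$ to $\s Q$.} By the projective bundle formula, $L$ is a direct summand of $\varpi_*\varpi^*L.$ As $\varpi$ is proper, it suffices to prove the assertions for $(\s Q,\varpi^*L).$

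\textbf{From $\s Q$ to $Q$.} Let $i$ be the inclusion of $\s Q-Q.$ The representable morphism $\varpi i$ has fibers of dimension $\le n-N$ by (\ref{P-dim}i), so $(\varpi i)^!$ takes $D^{\ge0}$ into $D^{\ge-2(n-N)}.$ Therefore
$$
i^!\varpi^*L=(\varpi i)^!L\langle-n\rangle\in D^{\ge2N}.
$$
In the same way $i^!\Phi\varpi^*L=i^!\varpi^*\Phi L\in D^{\ge2N}.$ So if $k\le2N-2,$ restricting from $\s Q$ to $Q$ changes neither the $k$-th direct image on $X,$ nor the source or target of $\beta$ in degree $k.$

\textbf{From $Q$ to $M$.} Since $h$ is proper, we may replace $(Q,\varpi^*L)$ by $(M,A),$ where $A=h_*(\varpi^*L|_Q).$ In case (ii), $A$ has weights $\le w.$ We estimate its perverse degrees. The sheaf $L|_T$ lies in $\pD^{\ge0}.$ The map $Q\times_{\s Z}T\to T$ is smooth of relative dimension $n,$ and $Q\times_{\s Z}T\to Q$ is smooth and surjective of relative dimension $a.$ By (\ref{perv}ii) we get $\varpi^*L|_Q\in\pD^{\ge n-a},$ and then
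$$
A\in\pD^{\ge t},\qquad t=n-a-e.
$$
By (\ref{P-dim}ii) we can apply (\ref{L-small}) with $\delta=n-N+c.$ Since
$$
t-\delta=N-a-c-e
$$
tends to infinity with $N,$ both assertions follow.
\end{proof}

Now we prove (\ref{T2}i, ii).

\begin{proof}
By smooth base change we may assume that $\s Y=Y$ is a scheme and $f=g\pi,$ where $\pi:\s X\to X$ is an adequate moduli space and $g:X\to Y$ is proper. Base change holds for $g.$ So does the upper bound on weights, by (\ref{sun}i) applied to its fibers. It remains to treat $\pi.$ We may work \'etale locally on $X,$ and so assume that $X$ is affine. Then $\s X$ has affine diagonal.

(i) We may assume $k$ algebraically closed. By smooth base change again, it suffices to consider a base change $X_1\to X$ with $X_1$ an affine scheme. By (\ref{ams}ii), the map $\pi_1:\s X\times_XX_1\to X_1$ is an adequate moduli space followed by a finite universal homeomorphism. By (\ref{P-main}i), for both $\pi$ and $\pi_1$ the stalk of a direct image at a closed point is the cohomology of the fiber. Hence the base change morphism is an isomorphism on stalks.

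(ii) The upper bound is (\ref{P-main}ii). If $K$ is bounded and pure of weight $w,$ then the stalks of $Df_*K=f_!DK$ are the compactly supported cohomology of the fibers of $f$ with coefficients in $DK.$ These fibers have affine stabilizers, so $Df_*K$ has weights $\le-w$ by (\ref{sun}i).
\end{proof}

\begin{corollary}\label{C-dec}
Let $f:\s X_0\to Y_0$ be an adequately proper morphism to an $\bb F_q$-scheme, and let $K_0$ be bounded and pure of weight $w.$ Then $\pH^nf_*K_0$ is pure of weight $w+n.$ Over $\bb F$ it is semisimple, and
$$
{}^p\tau_{\le n}f_*K\simeq\bigoplus_{u\le n}(\pH^uf_*K)[-u].
$$
\end{corollary}

\begin{proof}
By (\ref{perv}i), a given perverse cohomology sheaf of $f_*K_0$ or of $Df_*K_0$ depends only on a bounded ordinary truncation of that complex. So the first assertion follows from (\ref{T2}ii) and (\ref{perv}v). The bounded complex ${}^p\tau_{\le n}f_*K_0$ is therefore pure, and (\cite{BBD}, 5.3.8, 5.4.5) applies.
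\end{proof}

\section{Stalks of direct images}

By (\ref{T2}i), part (iii) of that theorem is a statement about a single fiber, whose moduli space has one point by (\ref{ams}ii). It therefore follows from the next proposition. The proof uses deformation to the normal cone, as in Verdier's specialization \cite{Ver}.

\begin{proposition}\label{P-stalk}
Let $k$ be algebraically closed, and let $\s X$ be a $k$-stack with affine diagonal whose adequate moduli space has only one point. For every nonempty closed substack $\s Z\subset\s X$ and every $K\in D^+_c(\s X,\Lambda),$ the restriction $R\Gamma(\s X,K)\to R\Gamma(\s Z,K)$ is an isomorphism.
\end{proposition}

\begin{proof}
It suffices to show that $R\Gamma(\s X,K)=0$ when $K|_{\s Z}=0.$

\textbf{Case of $\Theta=[\bb A^1/\bb G_m]$ and $\s Z=B\bb G_m$.} The complement of $\s Z$ is $\Spec k,$ so we may take for $K$ the extension by zero of $\Lambda.$ The assertion then says that $H^*(\Theta,\Lambda)=H^*(B\bb G_m,\Lambda).$ This holds because $\Theta$ is a line bundle over $B\bb G_m.$

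\textbf{General case.} Let $\s I$ be the ideal of $\s Z,$ put $\s I^n=\s O_{\s X}$ for $n\le0,$ and let
$$
\s D=\Spec_{\s X}\bigoplus_{n\in\bb Z}\s I^nz^{-n},\qquad\s W=[\s D/\bb G_m].
$$
We have the projection $u:\s W\to\s X,$ and the map $\tau:\s W\to\Theta$ defined by $z.$ The locus $z\ne0$ gives an open immersion $j:\s X\to\s W$ with $uj=\mathrm{id}.$ Let $\s W'=\tau^{-1}(B\bb G_m)$ be its complement. Since $\s I\s O_{\s D}\subset z\s O_{\s D},$ we have
$$
\s W'\subset u^{-1}(\s Z),\qquad u^{-1}(\s Z)-\s W'=j(\s Z).
$$

Both $u$ and $\tau$ are adequately proper. Indeed, over an affine presentation of $\s X,$ the map $u$ has the form $[\Spec B/\bb G_m]\to\Spec B^{\bb G_m}.$ Over the presentation $\bb A^1\to\Theta,$ the map $\tau$ becomes $z:\s D\to\bb A^1.$ By (\ref{ams}i, iii), $\s D$ has adequate moduli space $\Spec C,$ where
$$
C=\bigoplus_{n\in\bb Z}\Gamma(\s X,\s I^n)z^{-n}
$$
is a finitely generated $k$-algebra. Now $\Gamma(\s X,\s O)$ is an artinian local ring, and $\Gamma(\s X,\s I)$ is a proper ideal in it, hence nilpotent. So $C_{\mathrm{red}}=k[z],$ and $\Spec C$ is finite over $\bb A^1.$

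Put $L=j_*K.$ Then $u_*L=K,$ and $L$ vanishes on $j(\s Z).$ We obtain
\begin{align*}
R\Gamma(\s X,K)=R\Gamma(\Theta,\tau_*L)
&=R\Gamma(B\bb G_m,\tau_*L) &&\text{(the first case)}\\
&=R\Gamma(\s W',L) &&\text{(base change for $\tau$)}\\
&=R\Gamma(u^{-1}(\s Z),L) &&\text{($L$ vanishes on $j(\s Z)$)}\\
&=R\Gamma(\s Z,u_*L) &&\text{(base change for $u$),}
\end{align*}
and the last term is $R\Gamma(\s Z,K)=0.$
\end{proof}

\begin{corollary}\label{C-stalk}
Let $\s X_0$ have affine diagonal, and let $\pi:\s X_0\to X_0$ be an adequate moduli space. Then $R^0\pi_*\Ql=\Ql,$ and $R^n\pi_*\Ql=0$ for $n$ odd. For $n$ even, all local Frobenius eigenvalues of $R^n\pi_*\Ql(n/2)$ are roots of unity.
\end{corollary}

\begin{proof}
By (\ref{T2}iii) the stalks are the groups $H^n(BG),$ with $G$ an affine group scheme. If $T$ is a maximal torus of $G_{\mathrm{red}},$ then $H^n(BG)$ injects into $H^n(BT).$ After a finite extension of the base field, $T$ is defined and split, and $H^*(BT)$ is a polynomial ring on copies of $\Ql(-1)$ in degree 2.
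\end{proof}

We normalize intersection complexes so that they restrict to $\Ql$ on a dense open subset.

\begin{corollary}\label{C-IC}
Let $X_0$ be the adequate moduli space of a smooth connected $\bb F_q$-stack with affine diagonal. Then $\s H^n(IC_{X_0})$ vanishes for $n$ odd and is punctually pure of weight $n$ for $n$ even. Its local Frobenius polynomials have rational coefficients independent of $\ell.$
\end{corollary}

\begin{proof}
The assertions are local for the Nisnevich topology, so we may assume that $X_0$ is an irreducible scheme, say of dimension $d.$ By (\ref{C-dec}), $\pH^d\pi_*\Ql$ is pure. On a dense open subset it is $(R^0\pi_*\Ql)[d]=\Ql[d],$ so it has $IC_{X_0}[d]$ as a direct summand (\cite{BBD}, 5.3.11). The splitting in (\ref{C-dec}) shows that the perverse spectral sequence degenerates on stalks. Thus $\s H^n(IC_{X_0})$ is a subquotient of $R^n\pi_*\Ql,$ and (\ref{C-stalk}) gives the first assertion. By Gabber's theorem \cite{Fuj}, the local traces of $IC_{X_0}$ are rational and independent of $\ell.$ Since the weights separate the degrees, the same is true of each $\s H^n(IC_{X_0}).$
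\end{proof}

\section{Weil conjectures for stacks}

\begin{proposition}\label{P-indep}
Suppose that $\s X_0\to\Spec\bb F_q$ is a composite of adequately proper morphisms. For each $\ell\ne p,$ let $K_{0,\ell}$ be a bounded complex on $\s X_0,$ pure of weight $w.$ Then $H^n_c(\s X,K_{\ell})$ is pure of weight $w+n.$ If the local traces $\Tr(F_x,(K_{\ell})_{\overline x}),$ for all $v$ and all $x\in\s X_0(\bb F_{q^v}),$ are rational and independent of $\ell,$ then so are the coefficients of each $P_n(K_{0,\ell},t).$
\end{proposition}

\begin{proof}
The group $H^n_c(\s X,K_{\ell})$ has weights $\le w+n$ by (\ref{sun}i). Its dual $H^{-n}(\s X,DK_{\ell})$ has weights $\le-w-n,$ by repeated use of (\ref{T2}ii). So it is pure.

For the second assertion we follow the argument of (\cite{Sun}, 10.4). The left-hand side of (\ref{sun}ii) is a meromorphic function that depends neither on $\ell$ nor on $\iota.$ By purity, its divisor on the circle $|t|=q^{-(w+n)/2}$ is that of $\iota P_n(K_{0,\ell},t)^{(-1)^{n+1}}.$ Hence the polynomial $\iota P_n(K_{0,\ell},t)\in1+t\bb C[t]$ depends neither on $\ell$ nor on $\iota.$ Composing $\iota$ with automorphisms of $\bb C,$ we see that its coefficients are fixed by $\mathrm{Aut}(\bb C).$ So they are rational.
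\end{proof}

\begin{corollary}\label{C-IH}
Let $\s X_0$ be an equidimensional $\bb F_q$-stack, possibly singular, with affine diagonal and a proper adequate moduli space. Then $H^n_c(\s X,IC_{\s X})$ and $H^n(\s X,IC_{\s X})$ are pure of weight $n,$ and their Frobenius polynomials have rational coefficients independent of $\ell.$
\end{corollary}

\begin{proof}
The intersection complex commutes with smooth pullback, and every point of $\s X_0(\bb F_{q^v})$ lifts to a scheme smooth over $\s X_0$ (\cite{LMB}, 6.3). So $IC_{\s X_0}$ is pure of weight 0 (\cite{BBD}, 5.3.2), with rational local traces independent of $\ell$ \cite{Fuj}. Apply (\ref{P-indep}) and duality.
\end{proof}

Now we prove (\ref{T1}).

\begin{proof}
(i), (ii) The constant sheaf on a smooth stack is pure of weight 0. So (\ref{P-indep}) and Poincar\'e duality give everything except the integrality. For this, let $\pi:\s X_0\to X_0$ be the moduli space, and consider the Leray spectral sequence
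$$
H^a(X,R^b\pi_*\Ql)\Longrightarrow H^{a+b}(\s X).
$$
Deligne's integrality theorem for compactly supported cohomology (\cite{SGA7}, XXI, 5.2.2) extends to algebraic spaces by stratification. Together with (\ref{C-stalk}), it shows that the eigenvalues on $H^a(X,R^b\pi_*\Ql)$ are algebraic integers divisible by $q^{b/2}.$

(iii) Let $\s Y$ be the given stack over a trait $S,$ so that $\s Y_s=\s X.$ Apply (\ref{P-main}i) in situation (b), \'etale locally on the moduli space, and then use that the moduli space is proper. This gives
$$
R\Gamma(\s Y_{\eta},\bb F_{\ell})=R\Gamma(\s Y_s,\psi\bb F_{\ell}).
$$
Comparing the localization triangle of $\bb F_{\ell}$ on $\s Y$ with its restriction to $\s Y_s,$ we deduce that $R\Gamma(\s Y,\bb F_{\ell})=R\Gamma(\s Y_s,\bb F_{\ell}).$ The same then holds with coefficients $\bb Z/\ell^{\nu}.$

By (\ref{ams}ii), this remains true after replacing $S$ by its normalization in any finite extension of $\eta.$ Passing to the limit $\overline S$ of these traits, we get
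$$
H^n(\s Y_s,\bb Z/\ell^{\nu})=H^n(\s Y_{\overline S},\bb Z/\ell^{\nu})=H^n(\s Y_{\overline{\eta}},\bb Z/\ell^{\nu}),
$$
where the second equality is smooth base change for $\overline{\eta}\to\overline S.$ Now take the limit over $\nu.$
\end{proof}

\begin{blank}
We turn to the functional equation. Let $\s X_0$ be as in (\ref{T1}), of dimension $d$ and with moduli space $X_0,$ and put $Q_n(t)=\det(1-Ft,H^n(\s X)).$ By Poincar\'e duality, the substitution $t\mapsto1/q^dt$ turns the factor $P_{2d-n,\ell}(\s X_0,t)$ of the zeta function into $Q_n(t),$ up to a monomial. The product of the $Q_n$ diverges over $\bb C$ in general, but it converges $p$-adically, and it counts the points of $X_0.$

For $x\in X_0(\bb F_{q^v}),$ the reduced closed point of the fiber over $x$ is a form of $BG_x$ over $\bb F_{q^v}.$ It satisfies the hypotheses of (\ref{T1}), so the traces of $F_x$ on its cohomology groups are integers. By (\ref{C-stalk}), the series
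$$
m(x)=\sum_{n\ge0}\Tr(F_x,H^{2n}(BG_x))
$$
converges in $\bb Z_p.$ For instance $m(x)=\prod_{i=1}^r(1-q^{vi})^{-1}$ if the stabilizer is $GL_r.$
\end{blank}

\begin{proposition}\label{P-FE}
In $\bb Q_p[[t]],$ with coefficientwise convergence, we have
$$
\prod_{n\ge0}Q_n(t)^{(-1)^{n+1}}=\exp\Big(\sum_{v\ge1}\frac{t^v}{v}\sum_{x\in X_0(\bb F_{q^v})}m(x)\Big).
$$
\end{proposition}

\begin{proof}
Fix $v,$ and let $B>\dim X_0.$ The complex $R\Gamma(X,\tau_{\le2B}\pi_*\Ql)$ has cohomology $H^n(\s X)$ in degrees $n\le2B.$ Its cohomology in higher degrees is built from subquotients of the groups $H^a(X,R^b\pi_*\Ql)$ with $b>2B-2\dim X_0.$ On these, the eigenvalues of $F$ are divisible by $q^{B-\dim X_0},$ as we saw above. Grothendieck's trace formula on $X_0$ therefore gives
$$
\sum_{n\le2B}(-1)^n\Tr(F^v,H^n(\s X))\equiv\sum_{x\in X_0(\bb F_{q^v})}\ \sum_{n\le B}\Tr(F_x,H^{2n}(BG_x))
\pmod{q^{B-\dim X_0}}.
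$$
The eigenvalues on $H^n(\s X)$ tend $p$-adically to zero as $n\to\infty,$ for the same reason. Letting $B\to\infty,$ we find that the logarithms of the two sides agree.
\end{proof}

If all stabilizers are finite, then $m(x)=1,$ and one recovers the functional equation of (\cite{Sun}, 7.3.2).

\section{Examples}

\begin{example}
Let a reductive group $G_0$ act on a scheme $Y_0,$ with a good quotient that is proper over $\bb F_q.$ Then (\ref{T1}) applies to $[Y_0/G_0]$ if $Y_0$ is smooth and equidimensional, and (\ref{C-IH}) applies if $Y_0$ is merely equidimensional. No equivariant compactification of $Y_0$ is needed, and there is no condition on $p$ or on the smoothness of the stabilizers.

If instead $Y_0$ itself is proper and smooth, then $[Y_0/G_0]$ need not have a moduli space. But both $[Y_0/G_0]\to BG_0$ and $BG_0\to\Spec\bb F_q$ are adequately proper, so (\ref{P-indep}) applies.
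\end{example}

\begin{example}
Purity fails for non-affine stabilizers, already for the classifying stack of an elliptic curve (\cite{Sun}, 7.2). Sun's problem can nevertheless be solved in the following case, which contains (\cite{Sun}, 10.4i). Let $\s X_0$ be as in (\ref{T1}), and let $g:\s X_0'\to\s X_0$ be a gerbe banded by an abelian scheme $\s A_0$ over $\s X_0.$

Locally $g_*\Ql$ is computed by the simplicial scheme of powers of $\s A_0.$ These are proper and smooth over the base, so the sheaves $R^bg_*\Ql$ are lisse and commute with base change. A gerbe over a finite field is neutral (\cite{Beh}, 6.4.2). So the stalk at $x\in\s X_0(\bb F_{q^v})$ is $H^b(B\s A_x),$ which is zero for $b$ odd and $\Sym^{b/2}H^1(\s A_x)$ for $b$ even. Applying (\ref{P-indep}) to the dual sheaves, we see that $H^a(\s X,R^bg_*\Ql)$ is pure of weight $a+b/2,$ with rational Frobenius polynomial independent of $\ell.$ The differential $d_r$ of the Leray spectral sequence would raise this weight by $(r+1)/2,$ so it vanishes. By Poincar\'e duality, each $P_{n,\ell}(\s X_0',t)$ has rational coefficients independent of $\ell.$
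\end{example}

\begin{example}
The moduli space in (\ref{T1}) cannot be replaced by universal closedness. Let $C_0\subset\bb P^2$ be a nodal cubic, and glue two copies of $\bb P^2$ along $\bb P^2-C_0.$ The result $X_0$ is a smooth universally closed scheme with affine diagonal. The projection to $\bb P^2$ splits the localization sequence, so $H^3(X)=H^3_C(\bb P^2)=H^1(C)^{\vee}(-2).$ This has weight 4.
\end{example}

\section{Independence of $\ell$ for arbitrary stacks}

In this section we prove (\ref{T3}). Cohomology has coefficients in $\bb Q_{\ell},$ and motives have rational coefficients. Clearly (b) implies (a), so we assume (a) from now on. By (\cite{vD}, Theorem 1), the kernel of the cycle class map of a smooth projective $\bb F$-scheme is then independent of $\ell.$ In other words, a morphism of Chow motives that induces zero on cohomology for one $\ell$ does so for all $\ell.$

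\begin{lemma}\label{L-image}
Let $\varphi:M\to M'$ be a morphism of Chow motives over $\bb F_q,$ and let $I_{\ell}$ be the image of the map it induces on $\ell$-adic cohomology in a fixed degree $j.$ Then $\det(1-Ft,I_{\ell})$ has rational coefficients independent of $\ell.$
\end{lemma}

\begin{proof}
By \cite{KM}, the projector onto the cohomology of degree $j$ is induced, for all $\ell$ at once, by a polynomial in Frobenius with rational coefficients. Composing with it, we may assume that $\varphi$ induces zero in all other degrees. Let $\varphi_r$ be $\varphi^{\otimes r}$ followed by the antisymmetrizer if $j$ is even, or by the symmetrizer if $j$ is odd. The image of $\varphi_r$ on cohomology is $\bigwedge^rI_{\ell}.$ As observed in \cite{vD}, this shows that $\dim I_{\ell}$ is independent of $\ell.$ Take $r=\dim I_{\ell}.$

Define endomorphisms $E_k$ of $M'^{\otimes r}$ by $(1-tF)^{\otimes r}=\sum_kE_kt^k.$ On the line $\bigwedge^rI_{\ell},$ the endomorphism $E_k$ acts by the coefficient $c_{k,\ell}\in\bb Q_{\ell}$ of $t^k$ in $\det(1-Ft,I_{\ell}).$ This is an algebraic number. For $R\in\bb Q[x],$ we have $R(c_{k,\ell})=0$ if and only if $R(E_k)\varphi_r$ induces zero on cohomology, and this condition is independent of $\ell.$

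So all the $c_{k,\ell}$ have the same minimal polynomial over $\bb Q,$ and it has a root in $\bb Q_{\ell}$ for every $\ell\ne p.$ A transitive permutation group of degree $>1$ contains an element without fixed points. By Chebotarev's theorem, the minimal polynomial therefore has degree 1.
\end{proof}

\begin{blank}\label{motives}
For an $\bb F_q$-scheme $Y_0,$ let $DM_c(Y_0)$ be the stable $\infty$-category of constructible \'etale motives. These categories are stable under the six operations and satisfy Verdier duality. There are exact realization functors $DM_c(Y_0)\to D^b_c(Y_0,\bb Q_{\ell}),$ natural in $Y_0,$ which are compatible with the six operations and with the purity isomorphisms of smooth morphisms; see (\cite{CD}, \S\S6.2, 7.2) and, for the $\infty$-categorical form, \cite{Cis}.

By Bondarko's theory \cite{Bon1, Bon2}, every $M\in DM_c(\bb F_q)$ has a weight complex. This is a bounded complex $M^{\bullet}$ of Chow motives, and for each $\ell$ there is a Frobenius-equivariant spectral sequence
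$$
E_1^{ij}=H^j_{\ell}(M^i)\Longrightarrow H^{i+j}_{\ell}(M),
$$
whose first differential is induced by that of $M^{\bullet}.$ Here $H^*_{\ell}$ is the cohomology of the realization. Since $E_1^{ij}$ is pure of weight $j,$ the sequence degenerates at $E_2.$ Applying (\ref{L-image}) to the identities of the $M^i$ and to the differentials, we conclude that $\det(1-Ft,H^n_{\ell}(M))$ has rational coefficients independent of $\ell.$
\end{blank}

Now we prove (\ref{T3}).

\begin{proof}
Let $\s X_0$ be any Artin stack of finite type over $\bb F_q.$ The group $H^n_c(\s X,\bb Q_{\ell})$ is dual to $H^{-n}(\s X,K_{\s X}),$ where $K_{\s X}$ is the dualizing complex. By (\ref{motives}), it suffices to find $M\in DM_c(\bb F_q)$ with $H^{-n}_{\ell}(M)\simeq H^{-n}(\s X,K_{\s X})$ for all $\ell.$

Choose a strictly simplicial smooth hypercover $U_{0,\bullet}\to\s X_0$ by affine schemes. Let $d_i$ be the (locally constant) relative dimension of $U_{0,i}$ over $\s X_0,$ let $a_i:U_{0,i}\to\Spec\bb F_q$ be the structural map, and put
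$$
\omega_i=a_i^!\bb Q\langle-d_i\rangle\in DM_c(U_{0,i}).
$$
The face maps $\partial$ are smooth, so purity gives isomorphisms $\partial^*\omega_{i-1}\simeq\omega_i$ that satisfy the simplicial identities in the homotopy categories. By duality,
$$
\Hom(\omega_i,\omega_i[k])=\Hom(\bb Q,\bb Q[k])=0\qquad\text{for }k<0.
$$
So all the mapping spaces involved are discrete. The isomorphisms therefore determine an object $\omega$ of $\lim_iDM_c(U_{0,i}),$ unique up to isomorphism.

The same uniqueness holds for $\ell$-adic complexes, and $K_{\s X_0}$ is obtained in \cite{LO} by gluing the complexes $a_i^!\bb Q_{\ell}\langle-d_i\rangle$ along the purity isomorphisms. Hence the realization of $\omega$ is the restriction of $K_{\s X_0}$ to $U_{0,\bullet}.$

Let $M$ be the totalization of the terms $i\le N$ of the cosimplicial object $a_{i*}\omega_i.$ This is a finite limit, so $M$ is constructible, and its realization is the corresponding partial totalization of the complexes $R\Gamma(U_i,K_{\s X}).$ These complexes lie in degrees $\ge-2\dim\s X_0,$ and by cohomological descent their full totalization is $R\Gamma(\s X,K_{\s X}).$ Hence $H^{-n}_{\ell}(M)\simeq H^{-n}(\s X,K_{\s X})$ for all $\ell,$ as soon as $N>2\dim\s X_0-n.$
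\end{proof}

\begin{thebibliography}{99}

\bibitem{Alp} J. Alper, \textit{Adequate moduli spaces and geometrically reductive group schemes}, Algebr. Geom. 1 (2014), 489--531.

\bibitem{AHR} J. Alper, J. Hall, D. Rydh, \textit{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. 191 (2020), 675--738.

\bibitem{AHL} J. Alper, D. Halpern-Leistner, \textit{The intrinsic approach to moduli theory}, arXiv:2603.21412.

\bibitem{Beh} K. Behrend, \textit{Derived $\ell$-adic categories for algebraic stacks}, Mem. Amer. Math. Soc. 163 (2003), no. 774.

\bibitem{BBD} A. Beilinson, J. Bernstein, P. Deligne, \textit{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{Bon1} M. Bondarko, \textit{Weight structures vs. $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory 6 (2010), 387--504.

\bibitem{Bon2} M. Bondarko, \textit{$\bb Z[1/p]$-motivic resolution of singularities}, Compos. Math. 147 (2011), 1434--1446.

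\bibitem{Cis} D.-C. Cisinski, \textit{Cohomological methods in intersection theory}, in Lecture Notes in Math. 2292, Springer, 2021.

\bibitem{CD} D.-C. Cisinski, F. D\'eglise, \textit{\'Etale motives}, Compos. Math. 152 (2016), 556--666.

\bibitem{DM} B. Davison, S. Meinhardt, \textit{Cohomological Donaldson--Thomas theory of a quiver with potential, and quantum enveloping algebras}, Invent. Math. 221 (2020), 777--871.

\bibitem{Del} P. Deligne, \textit{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem{SGA7} P. Deligne, N. Katz, \textit{Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 II)}, Lecture Notes in Math. 340, Springer, 1973.

\bibitem{vD} R. van Dobben de Bruyn, \textit{The equivalence of several conjectures on independence of $\ell$}, \'Epijournal G\'eom. Alg\'ebrique 4 (2020), Art. 16.

\bibitem{Fuj} K. Fujiwara, \textit{Independence of $\ell$ for intersection cohomology (after Gabber)}, Adv. Stud. Pure Math. 36 (2002), 145--151.

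\bibitem{Hen} L. Hennecart, \textit{Cohomological integrality for symmetric quotient stacks}, arXiv:2408.15786.

\bibitem{Ill} L. Illusie, \textit{Autour du th\'eor\`eme de monodromie locale}, Ast\'erisque 223 (1994), 9--57.

\bibitem{KM} N. Katz, W. Messing, \textit{Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. 23 (1974), 73--77.

\bibitem{Kin} T. Kinjo, \textit{Decomposition theorem for good moduli morphisms}, arXiv:2407.06160.

\bibitem{Kir} F. Kirwan, \textit{Cohomology of quotients in symplectic and algebraic geometry}, Math. Notes 31, Princeton Univ. Press, 1984.

\bibitem{KP} D. Kubrak, A. Prikhodko, \textit{$p$-adic Hodge theory for Artin stacks}, arXiv:2105.05319.

\bibitem{LO} Y. Laszlo, M. Olsson, \textit{The six operations for sheaves on Artin stacks I, II}, Publ. Math. IH\'ES 107 (2008), 109--168, 169--210.

\bibitem{LMB} G. Laumon, L. Moret-Bailly, \textit{Champs alg\'ebriques}, Springer, 2000.

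\bibitem{Nee} A. Neeman, \textit{The topology of quotient varieties}, Ann. of Math. 122 (1985), 419--459.

\bibitem{Sun} S. Sun, \textit{$L$-series of Artin stacks over finite fields}, Algebra Number Theory 6 (2012), 47--122; arXiv:1008.3689.

\bibitem{Tot} B. Totaro, \textit{The Chow ring of a classifying space}, Proc. Sympos. Pure Math. 67 (1999), 249--281.

\bibitem{Ver} J.-L. Verdier, \textit{Sp\'ecialisation de faisceaux et monodromie mod\'er\'ee}, Ast\'erisque 101--102 (1983), 332--364.

\end{thebibliography}

\end{document}
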